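# Universal bounds on decaying wave turbulence in an elastic plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the decay of wave turbulence in an elastic plate using the full isotropic kinetic equation with damping $\gamma_0+\nu k^2$. Neither self similarity, locality nor a small amplitude is assumed. Up to logarithmic factors, any freely decaying solution that starts between two Gaussians has an energy below $C\nu^{-3/2}t^{-2}$, with $C$ an absolute constant. To the same accuracy and for $t\le1/\gamma_0$, its spectrum lies below the Kolmogorov-Zakharov shape with amplitude $1/t$, and below a Gaussian cutoff at $k^2\sim1/\nu t$. Exact self similar solutions, constructed at small amplitude, show that the exponent 2 is optimal. The bounds are a priori estimates: global existence at large amplitude is not proved.

---

A large number of weakly coupled waves can carry energy from large to small scales, much as eddies do in a fluid. Weak Turbulence Theory describes this transfer by a closed kinetic equation, whose stationary constant flux solutions are the Kolmogorov-Zakharov (KZ) spectra [1]. Less is known about what happens once the forcing is removed. The cascade then feeds on its own energy, and its decay is usually predicted by postulating a self similar spectrum.

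For the bending waves of a thin plate, the kinetic equation was derived by Düring, Josserand and Rica [2]. With the damping measured by Miquel and Mordant [3], the wave action obeys

$$\partial_t n=\mathcal Col(n)-\gamma n,\qquad \gamma=\gamma_0+\nu k^2 .\tag{1}$$

The KZ spectrum is $n\propto k^{-2}\ln^{1/3}(k_c/k)$. Miquel and Mordant observed that the spectrum keeps its shape after the forcing is stopped. Adapting Kolmakov's analysis of capillary waves [4], they set $\gamma_0=0$ and assumed $n=Ag(k/k_b(t))$. This gives $k_b^2\propto1/t$ at long times, and hence a total energy proportional to $t^{-2}$. Dropping the collision integral at large $k$ gives a Gaussian cutoff. The measured cutoff followed this picture, but $A$ was not constant.

Later work showed that damping steepens the stationary spectrum [5,6]. Self similar free evolution without damping was found in simulations [7] and in a local diffusion model [8]. Theorems on energy transfer and relaxation exist for other, undamped, kinetic equations [9–11]. To our knowledge, the decay law of (1) has been obtained only from the self similar ansatz, and solutions of that form have not been shown to exist. Here we prove that the predicted energy, inertial range and cutoff all hold as upper bounds at any amplitude, up to logarithms, and that the energy law is attained.

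We consider isotropic spectra $n(\omega,t)$ with $\omega=k^2$, and absorb the material constants in the unit of $n$. For four waves with signs $s_i=\pm1$, write $u=1/n$, $\Pi=n_1n_2n_3n_4$ and $[f]=\sum_i s_if_i$. The collision integral of [2] is, with $s_1=1$,

$$\mathcal Col(n)(\omega_1)=\sum_{s_2,s_3,s_4}\int W\,\Pi\,[u]\,\delta([\omega])\,d\omega_2d\omega_3d\omega_4 ,\tag{2}$$

$$W=\int\frac{(T_{12,34}+T_{13,24}+T_{14,23})^2}{\omega_1\omega_2\omega_3\omega_4}\,\delta\Big(\sum_i\mathbf k_i\Big)d^4\vartheta,\qquad T_{ij,lm}=\frac{(\mathbf k_i\times\mathbf k_j)^2(\mathbf k_l\times\mathbf k_m)^2}{|\mathbf k_i+\mathbf k_j|^4},\tag{3}$$

where the $\vartheta_i$ are the polar angles. For a function $\beta(\omega,t,n)$ with $\beta'=\partial_n\beta$, symmetrization gives

$$\frac d{dt}\int\beta\,d\omega=\int(\partial_t\beta-\gamma n\beta')\,d\omega+\int\Pi\,[u]\,[\beta']\,d\mu ,\tag{4}$$

with $d\mu=\frac18\sum_sW\delta([\omega])d^4\omega$. We will use the moments

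$$\mathcal E=\int\omega n\,d\omega,\qquad M=\int\omega^2n\,d\omega,\qquad Z=\Big(\int\omega^\sigma n\,d\omega\Big)^2,\qquad\sigma=\tfrac15 .$$

By a *free decay* we mean a positive solution for $t\ge0$, with finite energy $\mathcal E$ and with $Z$ locally integrable in time, that obeys the time integrated form of (4) for the functions $\beta$ used below. These are the energy, for which $\dot{\mathcal E}=-\gamma_0\mathcal E-\nu M$, truncated exponential moments, and localized entropies.

For bounded, rapidly decreasing spectra, these balances follow from the chain rule and Fubini's theorem. The definition also admits spectra that are singular at $\omega=0$, such as equipartition or the inverse transfer spectra of [12]. For those, (4) expresses that no energy or entropy is exchanged with the mode $k=0$.

Let the spectrum at the time the forcing stops satisfy

$$\int\omega e^{\omega/\omega_*}n(\omega,0)\,d\omega\le\sqrt\nu\,\omega_*^2,\qquad n(\omega,0)\ge\sqrt\nu\,\Big(\frac\omega{\omega_*}e^{-\omega/\omega_*}\Big)^\lambda\tag{5}$$

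for some $\omega_*>0$ and $\lambda\ge1$. Any spectrum lying between two Gaussians in $k$ qualifies, whatever its amplitude. So does a KZ range followed by a Gaussian cutoff. Set $t_*=1/\nu\omega_*$ and $\mathcal L=\lambda+\ln(1+t/t_*)$. Throughout, $c$ and $C$ are positive absolute constants, $X\lesssim Y$ means $X\le CY$, and $\ln_+=\max(\ln,0)$. Our results are the following.

**(i)** *A free decay satisfying (5) obeys, for all $t>0$,*

$$\mathcal E(t)\le C\,\mathcal L^{7/2}\,\nu^{-3/2}\Big(\frac1t+\gamma_0\Big)^2e^{-\gamma_0t}.\tag{6}$$

*For $t_*\le t\le1/\gamma_0$ it also obeys*

$$\int\omega\,n(\omega,t)\exp\Big(\frac{c\,\nu\omega t}{\mathcal L^5}\Big)d\omega\le\frac{C\mathcal L^{7/2}}{\nu^{3/2}t^2},\tag{7}$$

*and, for every $\omega>0$, with $N(\omega)=\int_\omega^{2\omega}n\,d\omega'$,*

$$\Big(\frac1t\int_t^{2t}N(\omega)^2dt'\Big)^{1/2}\le\frac{C\mathcal L^{7/2}}{\nu^{1/2}t}\Big(1+\ln_+\frac1{\nu\omega t}\Big).\tag{8}$$

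**(ii)** *Suppose that no mode of a free decay grows by more than a factor $Q\ge1$, that is $n(\omega,t')\le Qn(\omega,t)$ for all $t'\ge t$. Then (6) and (8) hold with $\mathcal L^{7/2}$ replaced by $(1+\ln Q)^{1/2}$, without assuming (5) or $t\ge t_*$.*

**(iii)** *For $\gamma_0=0$ and small $A>0$, Eq. (1) has a solution $n=\sqrt\nu\,g(\nu\omega t)$ with $\frac A2e^{-2x}\le g(x)\le2Ae^{-x/2}$. Its energy is $(A+O(A^3))\,\nu^{-3/2}t^{-2}$.*

Since $N$ measures the energy per mode $\omega n$ in an octave, (8) has the flat KZ shape up to logarithms. After a shift in time, the solutions (iii) satisfy (5), so the power $t^{-2}$ in (6) cannot be improved.

The proof shows that energy cannot remain at large scales without producing entropy, and that only a limited amount of entropy can be produced there. By rescaling $n$, $\omega$ and $t$ we take $\nu=\omega_*=1$.

We begin with the size of the kernel. From now on, numerical labels are ordered as $\omega_1\le\omega_2\le\omega_3\le\omega_4$. The resonances are $\omega_4=\omega_1+\omega_2+\omega_3$ (type $3\leftrightarrow1$) and $\omega_1+\omega_4=\omega_2+\omega_3$ (type $2\leftrightarrow2$). For both types, $\omega_4\le3\omega_3$, $s_3=-s_4$ and $h\equiv\omega_4-\omega_3=\omega_2\pm\omega_1$. On each type, $d\mu$ is a constant multiple of $W$ times the Lebesgue measure of any three frequencies.

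Let $\Delta_{ij}(q)$ be twice the area of the triangle of sides $k_i,k_j,q$, and zero if there is no such triangle. Taking $\mathbf q=\mathbf k_i+\mathbf k_j$ as a variable gives

$$\int T_{ij,lm}^2\,\delta\Big(\sum\mathbf k\Big)d^4\vartheta=8\pi\int\Delta_{ij}^3\Delta_{lm}^3\,q^{-7}dq .$$

As $T\ge0$, the square in (3) lies between the sum of the three squares and three times that sum. We have $\Delta_{ij}\le q\min(k_i,k_j)$, and $k_4-k_3\le q\le2k_4$ in every pairing. Therefore

$$W\lesssim\omega_1^{1/2}\,\omega_2^{-1}\,\omega_4^{-1/2}\ln(4\omega_4/h).\tag{9}$$

Two consequences are

$$Wh\lesssim(\omega_1\omega_2/\omega_4^2)^\sigma,\qquad\int W\,d\omega'\lesssim(x/y)^\sigma .\tag{10}$$

In the second, one of $\omega_1,\omega_2$ is fixed at $x$, the other is $\omega'$, and one of $\omega_3,\omega_4$ is fixed at $y$. Indeed, $h\le2\omega_2$ bounds $Wh$ by $C(\omega_1/\omega_4)^{1/2}\ln(4\omega_4/\omega_2)$, and $h\ge\omega_2-\omega_1$ bounds the integral by $C(x/y)^{1/2}\ln^2(12y/x)$.

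On a resonance $k_4<k_1+k_2+k_3$, so the $q$ integral for the pairing $12,34$ is positive. It is lower semicontinuous by Fatou's lemma. By compactness and homogeneity, $W\ge c/x$ on resonances whose frequencies all lie in $[x/4,4x]$.

The entropy production below a frequency $\Omega/2$,

$$D=\int_{\omega_4\le\Omega/2}\Pi\,[u]^2d\mu ,$$

controls the spectrum at all larger scales. Precisely, for $X\le\Omega/8$ and any integer $p\ge0$,

$$N(2^{-p}X)\lesssim(1+p)\sqrt D+\int_{X/4}^Xn\,d\omega .\tag{11}$$

To prove this, let $x\le X$ and $\alpha=1/200$. Let $\theta(x)$ be the largest $\theta$ for which the set $\{\omega\in[x/4,x]:\omega n<\theta\}$ has length at most $\alpha x$.

Take $\theta'>\theta(x)$, and let $U$ be the part of $[x,2x]$ where $n\ge16\theta'/x$. Consider the resonances $\omega_a+\omega_b=\omega_c+\omega_d$ with $\omega_a,\omega_b\in U$, $\omega_c\in[x/4,x]$ and $\omega_cn_c<\theta'$. They have $u_a+u_b\le u_c/2$, so that

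$$\Pi[u]^2\ge n_an_b\frac{(u_c+u_d)^2}{4u_cu_d}\ge n_an_b .$$

Since $\omega_c$ ranges over a length at least $\alpha x$, we get $D\ge c(\int_Un)^2$. Hence $N(x)\le16\,\theta(x)+C\sqrt D$.

The $3\leftrightarrow1$ resonances relate $\theta=\theta(x)$ to $\theta(2x)$. Suppose $\theta>0$, and for $0<\eta<1$ let $V$ be the part of $[x,2x]$ where $\omega n<(1-\eta)\theta$. For $\omega_d\in V$, the triples in $[x/4,x]^3$ with $\omega_a+\omega_b+\omega_c=\omega_d$ have area at least $x^2/32$ in the plane $(\omega_a,\omega_b)$. Those with a member where $\omega n<\theta$ have area at most $9\alpha x^2/4<x^2/64$. For the others, $u_a+u_b+u_c\le\omega_d/\theta<(1-\eta)u_d$, so that

$$\Pi[u]^2\ge\eta^2u_dn_an_bn_c\ge\eta^2\theta^2/x^2 .$$

Thus $D\ge c\eta^2\theta^2|V|/x$. Either $\theta\lesssim\sqrt D/\eta$, or $|V|\le\alpha x$, and the latter implies $\theta(2x)\ge(1-\eta)\theta$. Iterating from $2^{-p}X$ to $X$ with $\eta=1/(p+1)$ gives $\theta(2^{-p}X)\lesssim(1+p)\sqrt D+\theta(X)$. As $\theta(X)\le2\int_{X/4}^Xn$, this proves (11).

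We sum (11) over octaves, and bound $\int_{X/4}^\infty\omega^\sigma n$ by both $CX^{\sigma-1}\mathcal E$ and $CX^{\sigma-2}M$. The result is

$$Z\lesssim X^{2\sigma}D+X^{2\sigma-3}\mathcal EM .\tag{12}$$

To localize the H theorem of [2], we must also control the resonances with $\omega_4>\Omega/2$. For any four numbers $0\le f_i\le1$, expanding the product gives

$$-\Pi[u][fu]\le2(n_1+n_2)(n_3+n_4)+n_3n_4\,d_{12}+n_1n_2\,d_{34},\tag{13}$$

where $d_{ij}=f_i(1-n_j/n_i)+f_j(1-n_i/n_j)$. The term in $d_{12}$ is omitted for type $3\leftrightarrow1$, since then $s_1=s_2$.

Introduce the profile $\rho(\omega)=(R-\max(\omega,\Omega/2))_+$, with $3\Omega/4\le R\le\Omega$. Suppose that, for some weight $0\le w\le1$ vanishing for $\omega\ge R$,

$$d_{ij}\le w_i\,(1-\rho_j/\rho_i)\quad\text{for }ij=12,\,34 .\tag{14}$$

Then, with $Z_>=(\int_{\Omega/6}^\infty\omega^\sigma n\,d\omega)^2$ and an absolute constant $C_0$,

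$$-\int_{\omega_4>\Omega/2}\Pi[u][fu]\,d\mu\le C_0\Omega^{-2\sigma}\Big(\sqrt{ZZ_>}+Z\int_0^R\frac w\rho\,d\omega\Big).\tag{15}$$

The first term of (13) is estimated with the second bound in (10), in which $y>\Omega/6$. The last is estimated with the first bound in (10) and $1-\rho_4/\rho_3\le h/\rho_3$.

In the middle term, $1-\rho_2/\rho_1$ vanishes unless $\omega_2>\Omega/2$, and it is at most $\min(1,h/\rho_1)\le2\sqrt{h/(R-\omega_1)}$. By (9), its integral against $W\,d\omega_1$ at fixed $\omega_3,\omega_4$ is at most $C(h/\omega_4)^{1/2}\ln(4\omega_4/h)\le C$. This term therefore contributes at most $C\Omega^{-2\sigma}Z_>$, which completes (15).

Now let $R=\Omega$, $\chi=2\rho/\Omega$ and $S=\int\chi\ln n\,d\omega$. We write $[\chi u]=\chi_4[u]+[fu]$ with $f_i=\chi_i-\chi_4$. Then $d_{ij}\le(\sqrt{f_i}-\sqrt{f_j})^2\le\chi_i-\chi_j$, which is (14) with $w=\chi$. Equations (4) and (15) give

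$$\dot S\ge D-C\Omega^{-2\sigma}Z-\Omega(\gamma_0+\Omega).$$

Using (12), with $X/\Omega$ a small absolute constant, we obtain

$$c\,(D+\Omega^{-2\sigma}Z)\le\dot S+\Omega(\gamma_0+\Omega)+C\Omega^{-3}\mathcal EM .\tag{16}$$

Consider a time interval $I=[t_1,t_1+\tau]$ with $\gamma_0\tau\le3$. Take $\Omega=\kappa/\tau$ with $\kappa\ge1$, and define

$$y=\tau^2\mathcal E(t_1),\quad y'=4\tau^2\mathcal E(t_1+\tau),\quad z=\tau^{1+2\sigma}\!\int_IZ\,dt,\quad\Lambda=\tau\!\int_0^{\kappa/\tau}\!\ln_+u(\omega,t_1)\,d\omega .$$

Since $\ln n\le\omega n/\Omega+\ln(\Omega/\omega)$, the entropy change over $I$ satisfies $\tau\Delta S\le\Lambda+\kappa+y/\kappa$. Also $\int_I\mathcal EM\,dt\le\mathcal E(t_1)^2$ and $y/\kappa\le\kappa+y^2/\kappa^3$. Integrating (16) thus gives

$$\tau\int_ID\,dt+\kappa^{-2\sigma}z\lesssim\Lambda+\kappa^2+\kappa^{-3}y^2 .$$

On the other hand, $\mathcal E\le X^{1-\sigma}\sqrt Z+M/X$ for any $X$. We average this over $I$ with $X=16/\tau$. Because $\mathcal E$ decreases and $\int_IM\,dt\le\mathcal E(t_1)$, we find $y'\le y/4+C\sqrt z$. Fixing $\kappa$ as a large absolute constant yields

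$$y'\le\tfrac12y+C\sqrt{1+\Lambda},\qquad z+\tau\int_ID\,dt\lesssim1+\Lambda+y^2 .\tag{17}$$

We now use (11) with $X=\Omega/8$ at low frequency, and $N(\omega)\le\mathcal E/\omega$ at high frequency. This gives

$$\Big(\frac1\tau\int_IN(\omega)^2dt\Big)^{1/2}\lesssim\frac{\sqrt{1+\Lambda+y^2}}\tau\Big(1+\ln_+\frac1{\omega\tau}\Big).\tag{18}$$

Result (ii) follows. Its hypothesis gives $\tau\Delta S\le\kappa\ln Q$, so $\Lambda$ may be replaced by $\kappa\ln Q$. For $t\le1/\gamma_0$, apply (17) to the successive intervals $[\tau,2\tau]$ with $\tau=2^{-i}t$. Since $y\to0$ as $\tau\to0$, we get $t^2\mathcal E(t)\lesssim\sqrt{1+\ln Q}$, and (18) bounds the spectrum. Later times are covered by $\dot{\mathcal E}\le-\gamma_0\mathcal E$.

For (i) we must bound $\Lambda$, that is, show that the long waves are not emptied too deeply. Fix a final time $t_f\in[1,1/\gamma_0]$, and let $\mathcal L$ be evaluated at $t_f$. We use the intervals $I_j=[\tau_j-1,2\tau_j-1]$ with $\tau_j=2^j\le1+2t_f$, and the parameters

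$$\ell=H\mathcal L,\qquad K=H\ell^5,\qquad L=K\ell^2 .$$

Here $H$ is a large absolute constant, fixed at the end of the induction. Until then no implied constant depends on it. Note that $L/K^{1+2\sigma}=H^{-2/5}$.

We show by induction that $\Lambda_j\le L$. Assume this up to the index $j$. As $y_0\le1$, (17) gives $y_i\le Y\equiv C\sqrt L$ and $z_i\lesssim L$ for $i\le j$, where we take $Y\ge1$.

We first establish the Gaussian cutoff on these intervals. Convex test functions are used as in [9], with an exponent growing in time as in [13]. Let

$$B=(1+t)/K,\qquad\varphi=(e^{B\omega}-e)_+,\qquad G=\int\varphi n\,d\omega .$$

Take $s_4=1$. By convexity, $0\le[\varphi]\le h\varphi'(\omega_4)$ for both types of resonance, and this vanishes unless $B\omega_4>1$. Moreover, $\Pi[u]\le n_2n_3(n_1+n_4)$.

With $\psi=\min(1,(B\omega)^\sigma)$, (10) then gives $Wh\lesssim\psi_1\psi_2\le\psi_2\psi_3$. In the term $n_1n_2n_3$ we use $\omega_4\le\omega_1+\omega_2+\omega_3$. The collision term in $\dot G$ is thus at most

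$$CB\Big(\int\psi e^{B\omega}n\,d\omega\Big)^2\int_{B\omega>1/3}e^{B\omega}n\,d\omega .$$

Since $e^{B\omega}\le\varphi+e$, $\partial_t\varphi\le\omega(\varphi+e)/K$, and $\varphi=0$ for $\omega<1/B$, we obtain

$$\dot G\le CB\,(G^2+B^{2\sigma}Z)(G+B\mathcal E)-\frac G{2B}+\frac{3\mathcal E}K .\tag{19}$$

To ensure that $G$ is finite, one first continues $\varphi$ linearly beyond a large frequency. The same estimates hold with the exponential frozen beyond that frequency, and the truncation is removed at the end by monotone convergence.

Set $\tilde G=K\tau_iG$ on $I_i$, and suppose that $\tilde G\le16Y$ at the start $t_1$ of this interval. For $i=0$ this follows from (5). As long as $\tilde G\le64Y$, the time integral of $CB(G^2+B^{2\sigma}Z)$ is at most $CL(K^{-3}+K^{-1-2\sigma})$, which is below $1/2$ for large $H$. Gronwall's lemma then gives

$$\tilde G(t)\le32Ye^{-K(t-t_1)/4\tau_i}+7Y .$$

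So the level $64Y$ is never reached, and the next interval starts with $\tilde G\le64Ye^{-K/4}+14Y\le16Y$. Hence

$$G\lesssim\frac{\sqrt L}{K\tau_i}\quad\text{on }I_i,\quad i\le j .\tag{20}$$

Next we compare $n$ with a lower barrier that extends well beyond this cutoff. On $I_i$, take now $\Omega=K\ell/\tau_i$. For $\omega>\Omega/6$ one has $B\omega\ge\ell/6$, and so $\omega^\sigma\lesssim B^{-\sigma}e^{-\ell/12}\varphi$. By (20),

$$\int_{I_i}Z_>\,dt\lesssim Le^{-\ell/6}\,\tau_i^{-1-2\sigma}.\tag{21}$$

Let the edge $R$ of the profile $\rho$ start from $\Omega$ and recede according to $\dot R=-C_0\Omega^{-2\sigma}Z$. It moves by at most $C\Omega L(K\ell)^{-1-2\sigma}\le\Omega/4$. Define

$$A_0=e^{-\lambda\ell(1+K)},\qquad A_{i+1}=\tfrac12A_ie^{-2K\ell},\qquad m=A_ie^{-2\Omega(t-t_1)}\,\frac{2\rho}\Omega .$$

Let $f$ be the indicator function of the set $F$ where $n<m$, and let $\Phi=\int\ln_+(m/n)\,d\omega$. As $\gamma\le2\Omega$ on $F$, (4) gives

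$$\dot\Phi\le\dot R\int_F\frac{d\omega}\rho-\int\Pi[u][fu]\,d\mu .\tag{22}$$

Condition (14) holds with $w=f$:

- If both waves of the pair are in $F$, or neither is, then $d_{ij}\le0$.
- If only the higher one is, then $n_i\ge m_i\ge m_j>n_j$, and again $d_{ij}\le0$.
- If only the lower one is, then $n_j/n_i\ge\rho_j/\rho_i$.

The last term of (15) is therefore canceled by the motion of the edge in (22).

It remains to treat the resonances with $\omega_4\le\Omega/2$. There the barrier is flat and $m\le A_0$. Order the four waves so that $n_a\le n_b\le n_c\le n_d$; those in $F$ come first. If none is in $F$, there is no contribution. If at least two are, then $|[u]-[fu]|\le2u_c$, and completing the square gives

$$\Pi[u][fu]\ge-\Pi u_c^2\ge-n_bn_d\ge-A_0n_d .$$

If only one is, then $\Pi[u][fu]\ge\Pi u_a(u_a-u_b-u_c-u_d)\ge-2n_bn_d$. The middle expression can be negative only when $n_b<3n_a<3A_0$.

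In all cases $\Pi[u][fu]\ge-6A_0n_d$. By the second bound in (10), these resonances add at most $CA_0\Omega^{1-\sigma}\sqrt Z$ to (22). Altogether,

$$\dot\Phi\le C\Omega^{-2\sigma}\sqrt{ZZ_>}+CA_0\Omega^{1-\sigma}\sqrt Z .\tag{23}$$

Let $\Phi_i=\int_0^{K\ell/\tau_i}\ln_+(A_i/n)\,d\omega$ at the start of $I_i$. By (5), $\Phi_0\le\lambda e^{-\ell}$. We have $m\le A_i$ at the start of $I_i$, and $m\ge A_{i+1}$ on $(0,\Omega/2)$ at its end. Integrating (23) with (21), $z_i\lesssim L$ and $A_0\le e^{-\ell}$ gives

$$\Phi_{i+1}\le\Phi_i+CL^2e^{-\ell/12}/\tau_i .$$

Summing, $\Phi_{j+1}\le CL^2e^{-\ell/12}\le e^{-\mathcal L}$ for large $H$. Since $\tau_{j+1}\le1+2t_f\le e^{\mathcal L}$,

$$\Lambda_{j+1}\le\kappa\ln(1/A_{j+1})+\tau_{j+1}\Phi_{j+1}\le CK\ell\mathcal L=CL/H\le L .$$

The same estimate with $\Phi_0$ gives $\Lambda_0\le L$. This closes the induction and fixes $H$.

We now have $L\lesssim\mathcal L^7$ and $K\lesssim\mathcal L^5$. The bound $y_j\lesssim\sqrt L$ gives (6) at $t_f$. The other times follow from $\mathcal E(0)\le1$ and $\dot{\mathcal E}\le-\gamma_0\mathcal E$. Equation (7) follows from (20) and $\omega e^{B\omega/2}\lesssim\omega+\varphi/B$. Equation (8) follows from (18), since two intervals $I_j$ cover $[t_f,2t_f]$. This proves (i).

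The self similar solutions (iii) are obtained by contraction, as is done for small solutions of the Navier-Stokes equations [14]. With $n=g(x)$ and $x=\omega t$, Eq. (1) becomes

$$x(g'+g)=\mathcal G(g)-g\,\mathcal R(g).$$

Here $\mathcal G$ collects the products of the three other waves in (2) and has a positive kernel, while $\mathcal R$ is quadratic.

Suppose $|g|\le ae^{-x/2}$. When $x$ is $\omega_3$ or $\omega_4$, (10) bounds the integral of $W$ by $Cx$, and the other three frequencies sum to at least $x$. When $x$ is $\omega_1$ or $\omega_2$, each term of $\mathcal R$ contains one of the two highest waves and each term of $\mathcal G$ contains both. In that case (10) leads to $\int_x^\infty(x/y)^\sigma e^{-y/2}dy\lesssim x^\sigma$. Hence

$$|\mathcal G|\lesssim a^3(x+x^\sigma)e^{-x/2},\qquad|\mathcal R|\lesssim a^2(x+x^\sigma),$$

and the same bounds hold for the associated multilinear forms. For small $A$, the map

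$$g\mapsto Ae^{-x}+\int_0^xe^{v-x}\,\{\mathcal G(|g|)-g\mathcal R(g)\}(v)\,\frac{dv}v$$

is therefore a contraction of the ball $\sup_x e^{x/2}|g|\le2A$. Its fixed point is $g=Ae^{-x}+O(A^3)e^{-x/2}$, which gives the stated energy.

This fixed point satisfies $g(0)=A$ and $g'+(1+\mathcal R/x)g\ge0$. Thus $g\ge A\exp[-x-CA^2(x+x^\sigma)]\ge\frac A2e^{-2x}$. In particular $|g|=g$, and (iii) is proved.

These results show that the $t^{-2}$ law is enforced by the cascade. For $\gamma_0=0$, damping alone would let a spectrum with $n\propto1/\omega$ at large scales lose its energy only as $1/t$. Collisions accelerate the loss to at least $t^{-2}$, up to logarithms. At long times the bound also forgets the initial state, since $\mathcal L/\ln t\to1$.

For a spectrum of fixed shape with $k_b^2\propto1/t$, the prefactor $A$ of [3] is proportional to $t^2\mathcal E$. By (ii), the energy coefficient $t^2\mathcal E$ of a decreasing self similar profile cannot exceed $C\nu^{-3/2}$, however strong the forcing was. For $\gamma_0>0$, (6) makes this ceiling fall exponentially, in line with the role that Miquel and Mordant proposed for the uniform damping. The exponential factor is elementary; the new information is the prefactor.

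We have not shown that large solutions exist for all times or converge to a self similar profile, and we give no matching lower bound for general initial spectra. The constants are not optimized, so no quantitative comparison with the measured decay is claimed. Whether the factors of $\mathcal L$ in (i) can be removed remains open.

**References**

[1] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[2] G. Düring, C. Josserand and S. Rica, Phys. Rev. Lett. **97**, 025503 (2006); Physica D **347**, 42 (2017).

[3] B. Miquel and N. Mordant, Phys. Rev. Lett. **107**, 034501 (2011).

[4] G. V. Kolmakov, JETP Lett. **83**, 58 (2006).

[5] T. Humbert *et al.*, EPL **102**, 30002 (2013).

[6] B. Miquel, A. Alexakis and N. Mordant, Phys. Rev. E **89**, 062925 (2014).

[7] M. Ducceschi, O. Cadot, C. Touzé and S. Bilbao, Physica D **280–281**, 73 (2014).

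[8] T. Humbert, C. Josserand, C. Touzé and O. Cadot, Physica D **316**, 34 (2016).

[9] M. Escobedo and J. J. L. Velázquez, Mem. Amer. Math. Soc. **238**, no. 1124 (2015).

[10] G. Staffilani and M.-B. Tran, arXiv:2512.19531.

[11] G. Staffilani and M.-B. Tran, arXiv:2605.10788.

[12] G. Düring, C. Josserand and S. Rica, Phys. Rev. E **91**, 052916 (2015).

[13] R. Alonso, J. A. Cañizo, I. Gamba and C. Mouhot, Comm. Partial Differential Equations **38**, 155 (2013).

[14] M. Cannone and F. Planchon, Comm. Partial Differential Equations **21**, 179 (1996).
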